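\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The number of generators of a simple Lie algebra \\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{thm}{\par\medskip\noindent\textbf{Theorem.}\itshape}{\par\medskip}
\newenvironment{prop}{\par\medskip\noindent\textbf{Proposition.}\itshape}{\par\medskip}
\newenvironment{lemma}{\par\medskip\noindent\textbf{Lemma.}\itshape}{\par\medskip}
\newenvironment{main}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\gtg}{\mathfrak{g}}
\newcommand{\gth}{\mathfrak{h}}
\newcommand{\gta}{\mathfrak{a}}
\newcommand{\gtc}{\mathfrak{c}}
\newcommand{\gtm}{\mathfrak{m}}
\newcommand{\gts}{\mathfrak{s}}
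\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nn}{\underline{n}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
Let $L$ be a finite-dimensional simple Lie algebra over any field of characteristic different from $2$ and $3$. We prove that the minimal number of generators of $L$ is $\max\{2,\lceil \dim\Der L/\dim L\rceil\}$. This number is $2$ over every perfect field, finite fields included. In characteristic $p>3$, all simple Lie algebras over $\FF$ are $2$-generated if and only if $[\FF:\FF^p]\le p^3$. We also complete the classification of the simple Lie algebras generated by one and a half elements over an algebraically closed field of characteristic $p>3$. Two new families appear: the Hamiltonian algebras $H(2;\nn;\Phi(1))$ and the Melikian algebras.
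\end{abstract}

\maketitle

\section*{Introduction}

Every finite simple group has a generating pair \cite{St62,AG}, and one member of the pair may be any prescribed non-trivial element \cite{GK}. The second property is called generation by \emph{one and a half elements}. The corresponding questions for simple Lie algebras were raised in \cite[Questions 2.3 and 2.4]{GKPS} and \cite[Problem 5]{PS}. Throughout this paper, Lie algebras are finite-dimensional and simple ones are non-abelian.

In characteristic $0$, generation by two elements is due to Kuranishi \cite{Ku}. Bois \cite[Theorem A]{B1} proved it over algebraically closed fields of characteristic $p>3$. His result extends by Zariski density to absolutely simple algebras over infinite fields. Density is not available over finite fields, and there the known results concern split classical algebras. Cantor, Jezernik and Zozaya \cite{CJZ} treated type $A$, and Choudhary, Kishnani and Singh \cite{CKS} recently treated the other types for $p\ne2$. This leaves out the twisted forms and all non-classical algebras over finite fields, as well as the algebras whose centroid is larger than the ground field.

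Our main result covers all of these. Write $d_\FF(L)$ for the least number of elements generating $L$ as a Lie algebra over $\FF$.

\begin{main}{A}
Let $\FF$ be any field of characteristic $\neq 2,3$ and let $L$ be a simple Lie algebra over $\FF$. Then
$$d_\FF(L)=\max\left\{2,\ \left\lceil\frac{\dim_\FF\Der_\FF L}{\dim_\FF L}\right\rceil\right\}.$$
If the centroid of $L$ is separable over $\FF$, for instance if $\FF$ is perfect, then $d_\FF(L)=2$.
\end{main}

Taking $\FF=\FF_p$, we see that \emph{every finite simple Lie ring of order prime to $6$ is generated by two elements}. Over imperfect fields the second term in the maximum can exceed $2$, and we determine by how much.

\begin{main}{B}
Let $\FF$ have characteristic $p>3$ and write $[\FF:\FF^p]=p^e$, with $0\le e\le\infty$. The supremum of $d_\FF(L)$ over all simple Lie algebras $L$ over $\FF$ is $\max\{2,1+\lceil e/3\rceil\}$. In particular, they are all generated by two elements if and only if $e\le3$.
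\end{main}

We now turn to one-and-a-half generation over an algebraically closed field. It holds for the classical algebras \cite{Io,B1} and for the Zassenhaus algebras $W(1;n)$ \cite{B1}. It fails for all the other graded algebras of Cartan type \cite{B1,B2}. We settle the remaining cases, namely the filtered deformations and the Melikian algebras.

\begin{main}{C}
A simple Lie algebra over an algebraically closed field of characteristic $p>3$ is generated by one and a half elements if and only if it is classical, a Zassenhaus algebra $W(1;n)$, a Hamiltonian algebra $H(2;\nn;\Phi(1))$, or a Melikian algebra.
\end{main}

The restriction on the characteristic in Theorem A is necessary. Indeed, $\psl_3$ for $p=3$ and $\psl_4$ for $p=2$ need three generators even over an algebraically closed field \cite{CJZ}. In these two characteristics we obtain only a reduction from infinite fields to algebraically closed ones (\ref{infinite}) and a sufficient condition for one-and-a-half generation (\ref{criterion}). We do not determine whether the number of generators is bounded over algebraically closed fields of characteristic $2$ or $3$.

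The paper has five sections. Section 1 shows that elements generating $L$ over its centroid generate, over $\FF$, a form of $L$ over an intermediate field. For infinite $\FF$, we deduce that derivations are the only obstruction to this field being the whole centroid. For finite $\FF$, we obtain a sufficient condition on the eigenvalues of one generator.

Section 2 treats all forms of classical algebras over finite fields. As in \cite{Ku,B1}, one generator separates the root components of the other. Its eigenvalues come from a normal basis, a device already used for split matrix algebras in \cite{CJZ,CKS}. Our additional step is to choose a torus for which the root lattice modulo $p$ is a cyclic module over the Frobenius map.

Section 3 recalls what we need about non-classical algebras. In Section 4 we construct generators for their forms over finite fields and prove Theorems A and B. We follow Bois in using an element with components in degrees $-1$, $0$ and the top degree, and in passing to the associated graded algebra, an idea he credits to Premet. What has to be added is a choice of weights stable under the Galois group.

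Section 5 proves Theorem C. For the positive part, we differentiate the spectral projectors of a generic element. For the negative part, we show that a partner of an element of top degree must belong to a commuting frame of vector fields, and we compare this frame with the differential form defining the algebra.

\section{Generators and the ground field}

In this section the characteristic is arbitrary. Let $L$ be a simple Lie algebra over $\FF$ and let $\KK$ be its centroid, that is, the commutant of $\ad L$ in $\End_\FF L$. Then $\KK$ is a finite field extension of $\FF$, the operators $\ad x$ generate the algebra $\End_\KK L$, and $\gtg=L\otimes_\KK\overline\KK$ is simple \cite[Chapter X]{Ja}.

We write $\FF\langle x_1,\dots,x_k\rangle$ for the subalgebra generated over $\FF$. The generating $k$-tuples of a Lie algebra are those at which some determinant of Lie monomials does not vanish. They therefore form a Zariski open set, whose definition commutes with extension of scalars (cf.\ \cite[Section 1]{B1}).

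\subsection{Generation over the centroid}

\subsubsection{}\label{form}
\begin{lemma}
Assume that $\KK\langle x_1,\dots,x_k\rangle=L$, and let $M=\FF\langle x_1,\dots,x_k\rangle$. There is a field $\FF\subseteq\EE\subseteq\KK$ such that $M$ is an $\EE$-subalgebra and the natural map $M\otimes_\EE\KK\to L$ is an isomorphism.
\end{lemma}

\pf Let $A$ be the unital $\FF$-subalgebra of $\End_\KK L$ generated by $\ad M$. It spans $\End_\KK L$ over $\KK$. Hence $A$ has no non-zero nilpotent ideal, and its centre $\EE$ lies in $\KK$. So $\EE$ is a field, $A$ is central simple over $\EE$, and the surjection $A\otimes_\EE\KK\to\End_\KK L$ is bijective. The space $M$ is stable under $A$, hence under $\EE$. The injective map $\ad\otimes1:M\otimes_\EE\KK\to A\otimes_\EE\KK=\End_\KK L$ factors through $M\otimes_\EE\KK\to L$. The latter map is therefore injective, and it is surjective by assumption. \qed

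\subsection{Infinite fields}

\subsubsection{}\label{infinite}
\begin{thm}
If $\FF$ is infinite, then
$$d_\FF(L)=\max\left\{d_{\overline\KK}(\gtg),\ \left\lceil \dim_\FF\Der_\FF L/\dim_\FF L\right\rceil\right\}.$$
\end{thm}

\pf For $x=(x_1,\dots,x_k)\in L^k$, define
$$\ev_x:\Der_\FF L\to L^k,\qquad D\mapsto Dx=(Dx_1,\dots,Dx_k).$$
The space $\Der_\FF L$ is stable under left multiplication by $\KK$, and $\ev_x$ is $\KK$-linear. If $x$ generates $L$ over $\FF$, then $x$ generates $\gtg$ and $\ev_x$ is injective. This gives the lower bound.

Now let $k$ be the maximum in the statement. We describe three non-empty Zariski open subsets of the $\FF$-vector space $L^k$.

(a) \emph{The tuples generating $L$ over $\KK$.} These exist because $\KK$ is infinite and $k\ge d_{\overline\KK}(\gtg)$.

(b) \emph{The tuples for which $\ev_x$ is injective.} The rank of $\ev_x$ is maximal on a non-empty open set, so it is maximal at some $x$ satisfying (a). Suppose that $Dx=0$ with $D\ne0$. Then $Dz$ lies in the image of $\ev_x$ for every $z\in L^k$. Otherwise $\ev_{x+az}=\ev_x+a\ev_z$ would have larger rank for all but finitely many $a\in\FF$. By (a), the derivation $D$ is not $\KK$-linear. Derivations normalise the centroid, so there is $\lambda\in\KK$ such that $\mu=[D,\lambda]$ is a non-zero element of $\KK$. Then $\mu z=D(\lambda z)-\lambda Dz$ lies in the image of $\ev_x$ for every $z$. Thus $\ev_x$ is surjective and not injective, which contradicts $\dim\Der_\FF L\le k\dim L$.

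(c) For $x$ as in (a), the non-empty words in the $\ad x_i$ span $\End_\KK L$. So there is a word $w$, of length $j\geq1$, such that the function $f(x)=\tr_\KK w(\ad x_1,\dots,\ad x_k)$ is not identically zero. Consider \emph{the tuples for which the elements $\sigma(f(x))$ are pairwise distinct}, where $\sigma$ runs over the $\FF$-embeddings $\KK\to\overline\FF$. To see that such tuples exist, suppose that $\sigma\circ f=\sigma'\circ f$ identically. Since $f$ is homogeneous of degree $j$, we get $(a+\sigma\lambda)^j=(a+\sigma'\lambda)^j$ for all $\lambda\in\KK$ and $a\in\FF$. As $\FF$ is infinite, $\sigma=\sigma'$.

Choose $x$ in all three sets and write $L=M\otimes_\EE\KK$ as in Lemma \ref{form}. If $\pa\in\Der_\EE\KK$, then $1\otimes\pa$ is a derivation of $L$ killing $x$. By (b) we have $\Der_\EE\KK=0$, so $\KK/\EE$ is separable. Also $f(x)\in\EE$, so by (c) there is only one $\EE$-embedding of $\KK$ into $\overline\KK$. Hence $\EE=\KK$ and $M=L$. \qed

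\subsection{Finite fields}

\subsubsection{}\label{normal}
Let $\KK=\FF_q$, of characteristic $p$. For $\ell\ge1$, choose $\theta$ generating a normal basis of $\FF_{q^\ell}$ \emph{over $\FF_p$}, and put
$$\theta_i=\theta^{q^i}\quad(i\in\ZZ/\ell\ZZ),\qquad R_\ell=\bigoplus_i\FF_p\,\theta_i\subseteq\overline\FF_p.$$
Let $t$ act by $a\mapsto a^q$. Then $R_\ell\simeq\FF_p[t]/(t^\ell-1)$. Every cyclic $\FF_p[t]$-module killed by $t^\ell-1$ embeds in $R_\ell$, since $\FF_p[t]/(g)$ is isomorphic to the submodule generated by $(t^\ell-1)/g$.

\begin{lemma}
Suppose that $\KK\langle x,y\rangle=L$, and that the eigenvalues of $\ad y$ on $\gtg$ lie in $R_\ell$ and are not all zero. Then $\FF_p\langle x,y\rangle=L$.
\end{lemma}

\pf Apply Lemma \ref{form} over $\FF_p$ and put $q'=|\EE|$. The characteristic polynomial of $\ad y$ over $\KK$ has coefficients in $\EE$, so its set of roots is stable under $a\mapsto a^{q'}$. If $q'<q$, the $\theta_i$ and the $\theta_i^{q'}$ form disjoint parts of a normal basis. Then $R_\ell\cap R_\ell^{q'}=0$, and all the eigenvalues vanish. Hence $\EE=\KK$. \qed

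\section{Generators of classical Lie algebras over finite fields}

In this section $p>3$ and $\gtg$ is a classical simple Lie algebra over $\overline\FF_p$. This means a Chevalley algebra modulo its centre, exceptional types included. Let $\gth$ be its standard Cartan subalgebra, $\Phi$ its root system, $Q$ the root lattice and $\cW$ the Weyl group.

\subsection{The root lattice modulo $p$}

\subsubsection{}\label{cyclic}
\begin{lemma}
Every coset of $\cW$ in $\Aut\Phi$ contains an element $\varphi$ such that $Q/pQ$ is a cyclic $\FF_p[\varphi]$-module.
\end{lemma}

\pf In type $A_n$ the cosets are $\pm\cW$. Take $\varphi=\pm c$, where $c$ is the cycle $(1\,2\,\cdots\,n+1)$. The first simple root generates $Q$.

In types $B_n$, $C_n$ and $D_n$ we have $Q/pQ=\bigoplus_i\FF_p\varepsilon_i$. The vector $\varepsilon_1$ is cyclic for both maps $\varepsilon_1\mapsto\varepsilon_2\mapsto\dots\mapsto\varepsilon_n\mapsto\pm\varepsilon_1$. Up to conjugacy in $\Aut\Phi$, this covers all cosets except the two of order $3$ in type $D_4$.

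In the remaining cases there are elements with the following characteristic polynomials \cite{Ca}:
$$\begin{array}{c|c}
G_2 & t^2-t+1\\
F_4,\ {}^3D_4 & t^4-t^2+1\\
E_6 & (t^2+t+1)(t^4-t^2+1)\\
E_7 & (t+1)(t^6-t^3+1)\\
E_8 & t^8-t^4+1
\end{array}$$
For $E_8$ we use the class $E_8(a_1)$, and otherwise Coxeter elements. For ${}^3D_4$ this means a Coxeter element of $\Aut\Phi=\cW(F_4)$ or its inverse. All these polynomials divide $t^{72}-1$. They are therefore separable modulo $p$, and $Q/pQ$ is cyclic. For the outer coset in type $E_6$, replace $\varphi$ by $-\varphi$. \qed

\subsection{Generating pairs}

\subsubsection{}\label{classical}
\begin{thm}
Every $\FF_q$-form $L$ of $\gtg$ is generated over $\FF_p$ by two elements.
\end{thm}

\pf The algebra $L$ is the set of fixed points of a $q$-semilinear automorphism $\sigma$ of $\gtg$. Let $\sigma_0$ be the one fixing the Chevalley generators. By \cite{St61}, $\Aut\gtg$ is the semidirect product of the connected adjoint group $G$ and the group of diagram automorphisms. So $\sigma\in G\gamma\sigma_0$ for a diagram automorphism $\gamma$. By Lang's theorem, all elements of $G\gamma\sigma_0$ are conjugate under $G$. We may therefore assume that $\sigma=\dot\varphi\sigma_0$, where $\dot\varphi$ normalises $\gth$ and induces an element $\varphi\in\cW\gamma$ given by Lemma \ref{cyclic}.

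Let $\Lambda\subseteq\gth^*$ be the $\FF_p$-span of the roots. It is a quotient of $Q/pQ$, hence a cyclic $\FF_p[\varphi]$-module. The roots are distinct and non-zero in $\Lambda$, since $p>3$ \cite[2.1.3]{B1}. As $\gtg$ has no centre, $\gth=\Hom_{\FF_p}(\Lambda,\overline\FF_p)$. An element $y\in\gth$ is fixed by $\sigma$ exactly when $y(\varphi\alpha)=y(\alpha)^q$ for all $\alpha\in\Lambda$.

Let $\ell$ be the order of $\varphi$. By \ref{normal} there is an injective module homomorphism $y:\Lambda\to R_\ell$. Thus $y\in L$, and the roots take distinct non-zero values on $y$. It follows that $\ad y$ has a cyclic vector $x$ on the $\FF_q$-space $[y,L]$. Then $\overline\FF_p\langle x,y\rangle$ contains all root spaces and so equals $\gtg$. Lemma \ref{normal} completes the proof. \qed

\section{Non-classical simple Lie algebras}

Let $\kk$ be algebraically closed of characteristic $p>3$. By the Block--Wilson--Strade--Premet classification \cite[Theorem 1.1]{PS6}, a simple Lie algebra over $\kk$ is classical, of Cartan type, or (for $p=5$) a Melikian algebra. The facts recalled in this section are in \cite[Chapters 4--7]{Str}; see also \cite[Section 3]{PS}.

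\subsection{Constructions}

\subsubsection{\bf Divided powers}\label{dp}
The algebra $\cO=\cO(m;\nn)$ has basis $x^{(\alpha)}$, $0\le\alpha_i\le\tau_i=p^{n_i}-1$, and product $x^{(\alpha)}x^{(\beta)}=\binom{\alpha+\beta}{\alpha}x^{(\alpha+\beta)}$. Put $N=n_1+\dots+n_m$. Then $\cO$ is isomorphic to the truncated polynomial ring $\kk[X_1,\dots,X_N]/(X_1^p,\dots,X_N^p)$. Its maximal ideal $\gtm$ annihilates the element $\delta=x^{(\tau)}$.

Let $\pa_ix^{(\alpha)}=x^{(\alpha-\varepsilon_i)}$ and $W=W(m;\nn)=\bigoplus_i\cO\pa_i$. Together with the $N-m$ derivations $\pa_i^{p^j}$, $0<j<n_i$, the algebra $W$ spans a subalgebra of $\Der\cO$ closed under $p$-th powers. We call a subalgebra $M\subseteq W$ \emph{transitive} if $M+\gtm W=W$.

\subsubsection{\bf Cartan type}\label{forms}
A simple algebra of Cartan type is a transitive subalgebra of some $W(m;\nn)$. It is the last term of the derived series of one of the following algebras.
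\begin{itemize}
\item Type $W$: the algebra $W(m;\nn)$ itself.
\item Type $K$: the algebra $\{D\in W\mid D\omega\in\cO\omega\}$, where $m\geq3$ is odd and $\omega$ is the standard contact form.
\item Types $S$ and $H$: the algebra $W_\omega=\{D\in W\mid D\omega=0\}$. Here $\omega$ is a volume form with $m\ge3$ in type $S$, and a closed non-degenerate $2$-form in type $H$. In both cases
$$\omega=\exp(u)\,\omega_0,\qquad u=\sum_ia_ix_i^{(p^{n_i})},\quad a_i\in\kk,$$
where $\omega_0$ has coefficients in $\cO$ and the exponential is taken in the completed divided power algebra (see also \cite[Corollary 1.16]{Sk}).
\end{itemize}
The algebra $W_\omega$ for $\omega=\exp(x_1^{(p^{n_1})})\,dx_1\wedge dx_2$ is denoted by $H(2;\nn;\Phi(1))$. It is simple of dimension $p^N$. Every algebra of type $H$ with $m=2$ and $u\ne0$ is isomorphic to it, possibly after exchanging $n_1$ and $n_2$ \cite[Section 6.3]{Str}.

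\subsubsection{\bf Melikian algebras}\label{mel}
Let $p=5$ and $m=2$. The Melikian algebra is $\cM=\cO\oplus W\oplus\wt W$, where $\wt W$ is a copy of the vector space $W$. Put $D_f=\pa_1(f)\pa_2-\pa_2(f)\pa_1$. The bracket extends that of $W$ by the rules \cite[(4.3.1)]{Str}
\begin{gather*}
[D,\wt E]=\wt{[D,E]}+2\dv(D)\wt E,\qquad [D,f]=D(f)-2\dv(D)f,\\
[f,\wt E]=fE,\qquad [f,g]=2(f\wt D_g-g\wt D_f),\\
[f_1\wt\pa_1+f_2\wt\pa_2,\ g_1\wt\pa_1+g_2\wt\pa_2]=f_1g_2-f_2g_1.
\end{gather*}

\subsection{The natural filtration}

\subsubsection{}\label{graded}
A non-classical simple algebra $\gtg$ has a natural descending filtration $(\gtg_{(i)})$. The last term of the derived series of $\gr\gtg$ is a simple graded ideal $\cX=\bigoplus_{i\le s}\cX_i$ of the same type, with $\cX_s\neq0$. We have $\cX_i=\gr_i\gtg$ for $i\le0$, and $\cX=\gr\gtg$ in types $W$, $K$ and $\cM$.

Put $V=\cX_{-1}$. This space generates the negative part of $\cX$, and no non-zero element of $\gr_i\gtg$, $i\ge0$, commutes with it. Since $\cX$ is simple, it is generated by $V$ and $\cX_s$. In the following table, the last column describes $\cX_s$ as a module over $\cX_0$ in type $W$, and over $\gts=[\cX_0,\cX_0]$ in the other types.
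$$\begin{array}{c|c|c|c}
\text{type}&\cX_0&\text{spanning set of }\cX_s&\cX_s\\ \hline
W&\fgl(V)&\delta\pa_i&V\otimes\det V\\
S&\fsl(V)&\pa_i(\delta)\pa_j-\pa_j(\delta)\pa_i&\Lambda^2V\\
H&\fsp(V)&D_H(\pa_i\delta)&V\\
K&\fsp(V)\oplus\kk&D_K(\delta),\text{ or the }D_K(\pa_i\delta),\ i<m&\kk\text{ or }V\\
\cM&\fgl(V),\ \dim V=2&\delta\wt\pa_i&V
\end{array}$$
Here $D_H(f)$ and $D_K(f)$ are the Hamiltonian and contact fields with generating function $f$. Their coefficients are $\cO$-linear combinations of $f$ and the $\pa_if$. In every type, $V$ and $\cX_s$ are irreducible $\gts$-modules.

In types $S$ and $H$ the filtration is induced by the standard one on $W$, so $\gtg=\gtg_{(-1)}$. In type $S$ one has $\cX\subseteq\gr W_\omega\subseteq S(m;\nn)$, and $S(m;\nn)/\cX$ lives in degrees less than $s=|\tau|-2$. Consequently $W_\omega\cap W_{(s)}\subseteq\gtg$.

\subsubsection{}\label{invariance}
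The filtration is stable under every semilinear automorphism of $\gtg$. In Cartan type, $\gtg_{(0)}$ is the unique proper subalgebra of maximal dimension \cite[Theorem 4.2.6]{Str}. The space $\gtg_{(-1)}/\gtg_{(0)}$ is the unique minimal $\gtg_{(0)}$-submodule of $\gtg/\gtg_{(0)}$, and these two terms determine the others. A Melikian algebra is defined over $\FF_p$ together with its filtration, and its automorphisms preserve that filtration \cite[Section 4.3]{Str}. For another recent use of this filtration over finite fields, see \cite{DS}.

\section{Generators of non-classical simple Lie algebras}

\subsection{Forms over finite fields}

\subsubsection{}\label{lift}
We keep the notation of \ref{graded}. The next lemma is the consequence of \cite[Lemma 4.2.5]{Str} used in \cite{B1}. We include a proof, which ends with Schenkman's argument on subideals \cite{Sc}.

\begin{lemma}
If $M\subseteq\gtg$ is a subalgebra with $\gr M\supseteq\cX$, then $M=\gtg$.
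\end{lemma}

\pf We may assume that $\cX\neq\gr\gtg$, so that $\gtg=\gtg_{(-1)}$. The ideal $\cX$ acts trivially on $\gr\gtg/\gr M=\gr(\gtg/M)$. Applied to $\cX_{-1}$, this shows that $M$ preserves the filtration of $\gtg/M$. Applied to $\cX_0$, it shows that $M_{(0)}$ acts trivially on the successive quotients. The same is then true of $M_{(0)}+[M_{(0)},M]=M$. Hence $(\ad M)^c\gtg\subseteq M$ for some $c$.

The lower central series of $M$ now satisfies $[M^{j+c},\gtg]\subseteq(\ad M)^{j+c}\gtg\subseteq M^{j+1}$. So $\bigcap_jM^j$ is an ideal of $\gtg$. It is non-zero because $\gr M$ is not nilpotent. \qed

\subsubsection{}\label{nonclassical}
\begin{thm}
Let $p>3$ and let $\gtg$ be a non-classical simple Lie algebra over $\overline\FF_p$. Every $\FF_q$-form $L$ of $\gtg$ is generated over $\FF_p$ by two elements.
\end{thm}

\pf By \ref{invariance} the filtration descends to $L$. Thus $\gr L$ is an $\FF_q$-form of $\gr\gtg$, and $\cX$, $V$ and $\gts$ are defined over $\FF_q$. In types $H$, $K$ and $\cM$ we have $\gts=\fsp(V)$. The line of $\gts$-invariant alternating forms on $V$ is then defined over $\FF_q$, so $V$ has a symplectic basis in $\gr_{-1}L$.

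\emph{The element $y$.} We use the notation of \ref{normal}, with $\ell=m$ in types $W$ and $S$, and $\ell=\frac12\dim V$ otherwise. Put $\lambda_i=\theta_i-\theta_{i+1}$ in type $S$, and $\lambda_i=\theta_i$ otherwise. In type $S$, the only $\FF_p$-linear relations among the $\lambda_i$ are the multiples of $\sum\lambda_i=0$. In the other types there are none.

Let $C$ be the companion matrix of $\prod_i(t-\lambda_i)\in\FF_q[t]$. Let $\eta\in\gr_0L$ act on $V$ as $C$ in types $W$ and $S$, and as $\operatorname{diag}(C,-C^{\mathsf T})$ in the other types. Choose a lift $y\in L_{(0)}$ of $\eta$.

The eigenvalues of $\ad y$ are those of $\ad\eta$ on $\gr\gtg$. For $i\ge0$ the $\cX_0$-module $\gr_i\gtg$ embeds in $\Hom(V^{\otimes(i+1)},V)$, and for $i>0$ the module $\gr_{-i}\gtg$ is a quotient of $V^{\otimes i}$. So all eigenvalues of $\ad y$ lie in $R_\ell$.

\emph{Three sets of eigenvalues.} Define sets $\Sigma_k$, for $k\in\{-1,0,s\}$, by the following table, in which $i\ne j$:
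$$\begin{array}{c|c|c|c}
&\Sigma_{-1}&\Sigma_0&\Sigma_s\\ \hline
W&\lambda_i&\lambda_i-\lambda_j&\lambda_i+\sum_h\lambda_h\\
S&\lambda_i&\lambda_i-\lambda_j&\lambda_i+\lambda_j\\
H,K,\cM&\lambda_i&\pm\lambda_i\pm\lambda_j,\ \pm2\lambda_i&-\lambda_i
\end{array}$$
In type $K$ with $\dim\cX_s=1$, take $\Sigma_s=\{0\}$ instead. By \ref{graded}, $\Sigma_k$ consists of eigenvalues of $\eta$ on $\cX_k$, and $\Sigma_0$ is the set of values of the roots of $\gts$. Each $\Sigma_k$ is stable under $a\mapsto a^q$.

In each row, distinct integral combinations of the $\lambda_i$ have distinct and non-zero values. Outside type $S$ this holds because the coefficients lie in $\{-2,\dots,2\}$ and $p\ge5$. In type $S$, consider one of the coefficient vectors, or the difference of two. Its entries and their sum all lie in $\{-2,\dots,2\}$. If it is constant modulo $p$, then it is constant, and hence zero because $m\ge3$.

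Thus the three sets are disjoint. Moreover, $[\eta,\cX_0]$ is the sum of the root spaces of $\gts$, and $\ad\eta$ has simple eigenvalues on it.

\emph{The element $x$.} Let $\pi_k$ be the spectral projector of $\ad y$ for the set $\Sigma_k$. Since $\Sigma_k$ is Galois stable, $\pi_k\in\FF_q[\ad y]$. It preserves the filtration and induces the corresponding projector of $\ad\eta$ on $\gr L$. Choose elements $\xi_k\in\cX_k\cap\gr L$ fixed by this induced projector, such that $\xi_{-1}$ and $\xi_s$ are non-zero and $\xi_0$ is a cyclic vector for $\ad\eta$ on $[\eta,\gr_0L]$. (For $W(1;n)$ this means $\xi_0=0$.) Applying $\pi_k$ to a lift of $\xi_k$, we get a lift $v_k\in L_{(k)}$ with $\pi_kv_k=v_k$. Put
$$x=v_{-1}+v_0+v_s,\qquad M=\overline\FF_p\langle x,y\rangle.$$
Then $v_k=\pi_kx\in M$, so $\gr M$ contains $\eta$ and the three elements $\xi_k$. It contains $[\eta,\cX_0]$, hence $\gts$. By irreducibility it contains $V$ and $\cX_s$, hence $\cX$. Lemma \ref{lift} gives $M=\gtg$, and Lemma \ref{normal} gives $\FF_p\langle x,y\rangle=L$. \qed

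\subsection{Arbitrary fields}

\subsubsection{\bf Proof of Theorem A}
Let $\KK$ and $\gtg$ be as in Section 1. If $\FF$ is finite, then $L$ is a $\KK$-form of $\gtg$, and Theorems \ref{classical} and \ref{nonclassical} give $d_\FF(L)=2$. A derivation is determined by its values on generators, so $\dim\Der_\FF L\le2\dim L$ and the formula holds.

If $\FF$ is infinite, we apply Theorem \ref{infinite}, using $d_{\overline\KK}(\gtg)=2$ \cite{Ku,B1}. When $\KK/\FF$ is separable, every $\FF$-derivation of $L$ is $\KK$-linear. In that case $\dim_\KK\Der_\FF L=\dim\Der\gtg\le2\dim\gtg$, whence $d_\FF(L)=2$. \qed

\subsubsection{}\label{der}
\begin{lemma}
If $\gtg$ is simple over an algebraically closed field of characteristic $p>3$, then $\dim\Der\gtg\le2\dim\gtg-3$.
\end{lemma}

\pf For classical $\gtg$ all derivations are inner, except for $\psl_n$ with $p\mid n$, where the inner ones have codimension $1$ \cite[Chapter V]{Se}. The bound follows.

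Let $\gtg$ be non-classical. The filtration gives $\dim\Der\gtg\le\dim\Der(\gr\gtg)$. The ideal $\cX$ is stable under derivations and has zero centraliser in $\gr\gtg$, so restriction embeds $\Der(\gr\gtg)$ in $\Der\cX$. The description of $\Der\cX$ in \cite[Section 7.1]{Str} gives $\dim\Der\cX\le\dim\cX+N+2$. If $N\ge2$, then $N+2\le p^N-5\le\dim\cX-3$, as required. If $N=1$, then $\gtg=W(1;1)$, which has dimension $p$ and only inner derivations. \qed

\subsubsection{\bf Proof of Theorem B}
Suppose that $e$ is finite. Let $L$ be simple with centroid $\KK$, and put $n=\dim_\KK L\ge3$. The map $D\mapsto[D,\,\cdot\,]|_\KK$ sends $\Der_\FF L$ to $\Der_\FF\KK$, with kernel $\Der_\KK L$. Since $[\KK:\KK^p]=[\FF:\FF^p]$, we have $\dim_\KK\Der_\FF\KK\le e$. By Lemma \ref{der},
$$\frac{\dim\Der_\FF L}{\dim L}\le2+\frac{e-3}{n}\le\max\left\{2,\ 1+\frac e3\right\}.$$
Theorem A now gives the upper bound.

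Conversely, let $j\le e$ be finite, and let $\KK$ be obtained by adjoining to $\FF$ the $p$-th roots of $j$ $p$-independent elements. Then $\dim_\KK\Der_\FF\KK=j$. These derivations act entrywise on $\fsl_2(\KK)$, so $\dim_\KK\Der_\FF\fsl_2(\KK)=3+j$. Hence $d_\FF(\fsl_2(\KK))=\max\{2,1+\lceil j/3\rceil\}$. \qed

\section{One-and-a-half generation}

In this section $\kk$ is algebraically closed. A Lie algebra $\gtg$ over $\kk$ is generated by one and a half elements if for each $x\ne0$ there is $y$ with $\kk\langle x,y\rangle=\gtg$. For fixed $x$ this is an open condition on $y$, defined over $\kk$. It is therefore enough to find $y$ after extending the field.

\subsection{Generic spectral projectors}

\subsubsection{}\label{projector}
Here and in \ref{criterion} the characteristic is arbitrary. Let $\gta$ be a Lie algebra with basis $b_1,\dots,b_n$, let $U$ be a finite-dimensional $\gta$-module, and let $y_0\in\gta$. Put
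$$A=\kk[[t_1,\dots,t_n]],\qquad Y=y_0+\sum_it_ib_i,$$
and let $\kk'$ be an algebraic closure of the fraction field of $A$. By Hensel's lemma, the spectral projectors of $y_0$ on $U$ lift to orthogonal idempotents $\pi_\lambda\in A[Y]\subseteq\End_A(U\otimes A)$, indexed by the eigenvalues $\lambda$ of $y_0$.

\begin{lemma}
Suppose that $\lambda$ is an eigenvalue of $y_0$ on every non-zero submodule of $U$. Then $\pi_\lambda v\ne0$ for every non-zero $v\in U$.
\end{lemma}

\pf Let $a\in\gta$, and let $\pa$ be the continuous derivation of $A$ such that $\pa Y=[a,Y]$. The operator $\nabla=\pa-a$ on $U\otimes A$ commutes with $Y$. Hence $\rho=[\nabla,\pi_\lambda]$ lies in $A[Y]$ and commutes with $\pi_\lambda$. From $\pi_\lambda^2=\pi_\lambda$ we get $\rho=2\pi_\lambda\rho$. Multiplying by $\pi_\lambda$ gives $\pi_\lambda\rho=0$, so $\rho=0$.

If $v\in U$ and $\pi_\lambda v=0$, it follows that $\pi_\lambda(av)=-\pi_\lambda\nabla v=-\nabla\pi_\lambda v=0$. So $U\cap\ker\pi_\lambda$ is a submodule. Setting all $t_i=0$ shows that $\lambda$ is not an eigenvalue of $y_0$ on it. It is therefore zero. \qed

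\subsubsection{}\label{criterion}
\begin{prop}
Let $\gtg$ be simple. Suppose that, for some $y_0\in\gtg$, the operator $\ad y_0$ is not nilpotent and its non-zero eigenvalues have algebraic multiplicity one. Then $\gtg$ is generated by one and a half elements.
\end{prop}

\pf Let $e_\lambda$ be eigenvectors for the non-zero eigenvalues. The subalgebra they generate is normalised by the generalised null space of $\ad y_0$. It is thus an ideal, and equals $\gtg$. Apply \ref{projector} to the adjoint module. The vectors $\pi_\lambda e_\lambda$ specialise to the $e_\lambda$, so they generate $\gtg\otimes\kk'$. Let $0\ne x\in\gtg$. For $\lambda\ne0$ the projector $\pi_\lambda$ has rank one, so $\pi_\lambda x$ is a non-zero multiple of $\pi_\lambda e_\lambda$. Since $\pi_\lambda x\in\kk'\langle x,Y\rangle$, the pair $x,Y$ generates $\gtg\otimes\kk'$. \qed

\subsubsection{}\label{AZ}
From now on $p>3$. When $m=2$, we put $P=p^{n_1}$, $T=p^N$ and $\xi=x_1^{(P-1)}$. We number the basis of $\cO$ as $w_0,\dots,w_{T-1}$, where $w_{i+Pj}=x_1^{(i)}x_2^{(j)}$, and we set $w_{-1}=0$.

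\begin{prop}
The algebra $H(2;\nn;\Phi(1))$ is generated by one and a half elements.
\end{prop}

\pf Send $f\in\cO$ to the field with Hamiltonian $\exp(x_1^{(P)})f$. This identifies the algebra with $\cO$, equipped with the bracket
$$\{f,g\}=(\pa_1f+\xi f)\,\pa_2g-\pa_2f\,(\pa_1g+\xi g).$$
Take $y_0=1-x_2+\delta$. Then
$$\ad y_0=\pa_1+\xi\pa_2+\xi(1-x_2\pa_2)+\pa_1(\delta)\pa_2-\pa_2(\delta)\pa_1.$$
The operator $\pa_1+\xi\pa_2$ is the shift $w_k\mapsto w_{k-1}$. The sum of the remaining terms acts by
$$w_{Pj}\mapsto(1-j)w_{Pj+P-1}\quad(0\le j<T/P),$$
with two additional contributions, $w_1\mapsto-w_{T-P-1}$ and $w_P\mapsto w_{T-2}$. It kills the other basis vectors.

Expand $\det(t-\ad y_0)$ as a sum over families of disjoint cycles. Indices decrease only in unit steps, so each cycle is an interval. The cycles are the blocks $[Pj,Pj+P-1]$, of weight $1-j$, and the two overlapping intervals $[1,T-P-1]$ and $[P,T-2]$, of weights $-1$ and $1$. Each cycle contributes minus its weight, and each uncovered index contributes $t$. The determinant is therefore
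$$\prod_j(t^P-1+j)+t(t^P-2)-t(t^P-1)=\prod_j(t^P-1+j)-t.$$
Its derivative is $-1$, so all eigenvalues are simple and Proposition \ref{criterion} applies. \qed

\subsection{Commuting frames}

\subsubsection{}\label{frame}
Call $y\in W$ \emph{irreducible} if $0$ and $\cO$ are the only $y$-stable ideals of $\cO$. The largest proper $y$-stable ideal is the common kernel of the linear forms $f\mapsto(y^jf)(0)$. So $y$ is irreducible if and only if these forms span $\cO^*$, which is an open condition. For irreducible $y$ and $f\in\cO$,
\begin{equation}\label{unit}
y(f)\in\cO f\quad\Longrightarrow\quad f\text{ is zero or a unit}.
\end{equation}
Such derivations were studied for restricted Witt algebras in \cite{Pr}. The use we make of them extends the argument of \cite[4.3.4]{B1}.

\begin{lemma}
An irreducible element $y\in W$ lies in an abelian subalgebra $\gtc\subseteq W$ having a basis $c_1,\dots,c_m$ with $c_i\equiv\pa_i \pmod{\gtm W}$.
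\end{lemma}

\pf Let $\gta\subseteq\Der\cO$ be the span of the $y^{p^j}$, $j\ge0$. The algebra $\kk[y]$ is spanned by the monomials with exponents less than $p$ in a basis of $\gta$. By irreducibility $\dim\kk[y]\ge p^N$, so $\dim\gta\ge N$. By \ref{dp}, the space $\gtc=\gta\cap W$ has dimension at least $m$. For $0\ne c\in\gtc$, the ideal generated by $c(\cO)$ is non-zero and $y$-stable, so $c\notin\gtm W$. Hence $\gtc\to W/\gtm W$ is bijective. \qed

\medskip
The $c_i$ form an $\cO$-basis of $W$. Since they commute, the dual $1$-forms $\zeta_1,\dots,\zeta_m$ are closed.

\subsubsection{}\label{partner}
\begin{lemma}
Let $m\ge2$ and $x,y\in W$. If $\gtm^{p-1}x=0$ and $\kk\langle x,y\rangle$ is transitive, then $y$ is irreducible.
\end{lemma}

\pf Suppose that the largest proper $y$-stable ideal $I$ is non-zero. The ring $\cO/I$ is differentiably simple, so it is a truncated polynomial ring by Harper's theorem \cite{Ha}. By dimension it has fewer than $N$ variables. Thus $I$ contains some $f\notin\gtm^2$. A derivation of $\cO$ sends $f$ to a unit, and therefore $f^{p-1}\ne0$.

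The annihilator $J$ of $I^{p-1}$ is then a proper $y$-stable ideal, and $x\in JW$. The subalgebra $\kk y+JW$ contains $x$ and $y$. It is not transitive, since $m\ge2$. \qed

\subsubsection{}\label{negative}
\begin{thm}
Let $\gtg$ be simple of Cartan type, and not isomorphic to any $W(1;n)$ or $H(2;\nn;\Phi(1))$. Then $\gtg$ is not generated by one and a half elements.
\end{thm}

The graded cases are due to Bois \cite{B1,B2}. The proof below includes them.

\medskip
\pf Realise $\gtg$ as in \ref{forms}, so that $m\ge2$. In type $W$ put $x=\delta\pa_1$. In types $H$ and $K$ let $x$ be any non-zero element of $\gtg_{(s)}$. In type $S$ write $\omega_0=g\,dx_1\wedge\dots\wedge dx_m$ and put
$$x=g^{-1}\big(\pa_1(\delta)\pa_2-\pa_2(\delta)\pa_1\big).$$
The field $gx$ has zero divergence and kills $u$, so $x\omega=0$. Hence $x\in W_\omega\cap W_{(s)}\subseteq\gtg$.

In all cases the coefficients of $x$ involve only monomials of degree at least $|\tau|-2$, so $\gtm^3x=0$. Suppose that $\kk\langle x,y\rangle=\gtg$. By Lemma \ref{partner}, $y$ is irreducible. Take $\gtc$, $c_i$ and $\zeta_i$ as in \ref{frame}.

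\emph{Type $W$.} We have $x=\delta c_1$. The subalgebra $\cO c_1$ is normalised by $y$, so $\gtg=[\gtg,\gtg]\subseteq\cO c_1$. This contradicts transitivity.

\emph{Type $S$.} We have $\delta\zeta_j=\delta\,dx_j$, and so $d\delta\wedge\zeta_j=d\delta\wedge dx_j$. Evaluating on $(\pa_1,\pa_2)$ gives $\zeta_j(x)=0$ for $j\ge3$. Thus $x$ lies in the subalgebra $\cO c_1+\cO c_2$, which is normalised by $y$. As before, this subalgebra contains $\gtg$. This is impossible because $m\ge3$.

\emph{Type $K$.} Write $y\omega=f\omega$. For $c\in\gtc$ we have $y(\omega(c))=f\omega(c)$, so $\omega(c)$ is zero or a unit by \eqref{unit}. Hence $\omega$ vanishes on a hyperplane of $\gtc$, and is an $\cO$-multiple of a closed form. Then $\omega\wedge d\omega=0$, which is false for a contact form.

\emph{Type $H$.} Each function $\omega_0(c_i,c_j)$ solves the equation $y(h)=-y(u)h$. By \eqref{unit}, the solutions in $\cO$ are the scalar multiples of a single unit $h$. So $\omega=\exp(u)h\,\omega_1$, where $\omega_1$ is non-degenerate with constant coefficients in the $\zeta_i$. From $d\omega=0$ we get $(dh+h\,du)\wedge\omega_1=0$.

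If $m\ge4$, multiplication by $\omega_1$ is injective on $1$-forms. Then $h$ is killed by each operator $\pa_i+a_ix_i^{(\tau_i)}$. This operator is a weighted cyclic shift whose $p^{n_i}$-th power is the scalar $a_i$. Hence $u=0$. If $m=2$, then $u=0$ by hypothesis.

So $\omega$ has coefficients in $\cO$. For $D,E\in\gtg$, Cartan's formulas give $i_{[D,E]}\omega=d(\omega(E,D))$. Since $y\in[\gtg,\gtg]$, we have $i_y\omega=df$ for some $f\in\gtm$. Now $y(f)=\omega(y,y)=0$, so $f=0$ by \eqref{unit}. Then $y=0$, a contradiction. \qed

\subsection{The Melikian algebras}

\subsubsection{}\label{table}
We use the notation of \ref{mel} and \ref{AZ}. Call $y\in W$ \emph{regular} if it is irreducible and has $T$ distinct eigenvalues on $\cO$. This is an open condition. The element
$$y_0=\pa_1+\xi\pa_2+\delta\pa_1$$
sends $w_k$ to $w_{k-1}$ for $k\ne1$, and $w_1$ to $w_0+w_{T-1}$. Its characteristic polynomial is $t^T-t$, and the matrix $\big((y_0^jw_k)(0)\big)_{0\le j,k<T}$ is unitriangular. So $y_0$ is regular.

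Let $y$ be any regular element, with $\gtc$ as in \ref{frame}. By \eqref{unit}, the eigenvectors of $y$ in $\cO$ are units, and we normalise them to have constant term $1$. They are also eigenvectors for $\gtc$. We may thus write them as $e_\alpha$, where $\alpha$ runs over a subset $\Gamma\subseteq\gtc^*$ and $c(e_\alpha)=\alpha(c)e_\alpha$. Then $e_\alpha e_\beta=e_{\alpha+\beta}$. So $\Gamma$ is a group of order $T\ge25$, and it spans $\gtc^*$.

Define $\Delta\in1+\gtm$ by $c_1\wedge c_2=\Delta\,\pa_1\wedge\pa_2$. Then
$$\Delta^5=1,\qquad \dv(a)=\Delta^{-1}a(\Delta)\quad(a\in\gtc),\qquad D_f=\Delta^{-1}\big(c_1(f)c_2-c_2(f)c_1\big).$$
The middle identity expresses that $a$ annihilates $c_1\wedge c_2$. For $\alpha\in\Gamma$ and $a\in\gtc$, put
$$E_\alpha(a)=e_\alpha a\in W,\qquad F_\alpha(a)=\Delta^{-2}e_\alpha\wt a\in\wt W,\qquad Z_\alpha=\Delta^2e_\alpha\in\cO.$$
For fixed $\alpha$ these elements span a $5$-dimensional space $\cM_\alpha$. The $\cM_\alpha$ are the eigenspaces of $\ad y$, and $\cM=\bigoplus_\alpha\cM_\alpha$. Substituting the three identities into \ref{mel} gives
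\begin{align*}
[E_\gamma(a),E_\beta(b)]&=E_{\beta+\gamma}\big(\beta(a)b-\gamma(b)a\big),\\
[E_\gamma(a),F_\beta(b)]&=F_{\beta+\gamma}\big((\beta+2\gamma)(a)b-\gamma(b)a\big),\\
[E_\gamma(a),Z_\beta]&=(\beta-2\gamma)(a)\,Z_{\beta+\gamma},\\
[Z_\gamma,F_\beta(b)]&=E_{\beta+\gamma}(b),\\
[F_\gamma(a),F_\beta(b)]&=\det(a,b)\,Z_{\beta+\gamma},\\
[Z_\gamma,Z_\beta]&=2F_{\beta+\gamma}\big((\beta-\gamma)^\sharp\big).
\end{align*}
Here $\alpha^\sharp=\alpha(c_1)c_2-\alpha(c_2)c_1$, and the determinant is taken in the basis $c_1,c_2$.

\subsubsection{}\label{weights}
\begin{lemma}
\textup{1.} Every non-zero $W$-submodule of $\cM$ meets each $\cM_\alpha$, $\alpha\ne0$, non-trivially.

\noindent\textup{2.} The elements $Z_\alpha$, $\alpha\ne0$, generate $\cM$.
\end{lemma}

\pf 1. The submodule contains a non-zero vector $v$ in some $\cM_\beta$. Suppose that $[E_\gamma(a),v]=0$ for all $a\in\gtc$. We apply the first three formulas to the components of $v$. A non-zero component in $\cO$ forces $\beta=2\gamma$. One in $\wt W$ forces $\beta=-2\gamma$. A non-zero component $E_\beta(b)$ forces $\beta=0$ and $\gamma(b)=0$.

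It follows that from the weight $0$ we can reach some non-zero weight. From a weight $\beta\ne0$ we can reach every weight outside $\FF_5\beta$. Starting again from one of these, we reach the non-zero elements of $\FF_5\beta$ too.

2. Fix $\alpha\in\Gamma$. As $\beta,\gamma$ run over the non-zero elements with sum $\alpha$, the difference $\beta-\gamma$ takes all values in $\Gamma\smallsetminus\{\pm\alpha\}$. These values generate $\Gamma$, so they span $\gtc^*$. The last formula thus produces all of $\wt W$. The fifth and fourth then produce $\cO$ and $W$. \qed

\subsubsection{}\label{melikian}
\begin{thm}
Every Melikian algebra is generated by one and a half elements.
\end{thm}

\pf Let $0\ne x\in\cM$. Apply \ref{projector} to the $W$-module $\cM$ and the element $y_0$ of \ref{table}. By part 1 of Lemma \ref{weights}, $\pi_\lambda x\ne0$ for every non-zero eigenvalue $\lambda$ of $y_0$.

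The element $Y$ specialises to $y_0$, so it is regular over $\kk'$. We now work over $\kk'$ and use the notation of \ref{table} for $Y$. The $T-1$ projectors $\pi_\lambda$, $\lambda\ne0$, are polynomials in $\ad Y$ of rank $5$, and $\ad Y$ is invertible on their images. They are therefore the projections onto the spaces $\cM_\alpha$, $\alpha\ne0$. So the component $x_\alpha$ of $x$ is non-zero for every $\alpha\ne0$.

Choose $b\in\gtc$ such that, for all $\alpha\ne0$,
$$\alpha(b)\ne0\qquad\text{and}\qquad x_\alpha\notin\kk'E_\alpha(b)+\kk'F_\alpha(b).$$
These conditions exclude only finitely many lines. Let $\nu(v)=[v,F_0(b)]$, and complete $b$ to a basis $a,b$ of $\gtc$. On $\cM_\alpha$ the operator $\nu$ acts by
\begin{gather*}
E_\alpha(a)\mapsto-\alpha(b)F_\alpha(a)+2\alpha(a)F_\alpha(b),\qquad F_\alpha(a)\mapsto\det(a,b)Z_\alpha,\\
Z_\alpha\mapsto E_\alpha(b),\qquad E_\alpha(b)\mapsto\alpha(b)F_\alpha(b),\qquad F_\alpha(b)\mapsto0.
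\end{gather*}
So $\nu$ is nilpotent, and it has a single Jordan block on $\cM_\alpha$ for $\alpha\ne0$. Its invariant subspaces there form a chain. The one of dimension $2$ is spanned by $E_\alpha(b)$ and $F_\alpha(b)$, and the larger ones contain $Z_\alpha$.

Put $y=Y+F_0(b)$. Then $\ad y=\ad Y-\nu$ is a Jordan decomposition, so $\kk'\langle x,y\rangle$ is stable under both $\ad Y$ and $\nu$. It contains each $x_\alpha$. By the choice of $b$, it then contains each $Z_\alpha$ with $\alpha\ne0$. Part 2 of Lemma \ref{weights} shows that $x$ and $y$ generate $\cM\otimes\kk'$. \qed

\subsubsection{\bf Proof of Theorem C}
The classical algebras and the algebras $W(1;n)$ are generated by one and a half elements by \cite[Theorems B and C]{B1}. Proposition \ref{AZ} and Theorem \ref{melikian} give the other two families. By the classification theorem, every remaining simple Lie algebra is covered by Theorem \ref{negative}. \qed

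\end{document}
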